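\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\sect}[1]{\begin{center}{\bf #1}\end{center}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\shead}[1]{\par\medskip\noindent{\sc #1} :}
\begin{document}
\title{{\bf Two sharp thresholds for sets with more sums than differences}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an $n$-element subset of an abelian group which has asymptotically
at least as many sums as differences, and let $\Delta=n(n+1)/2-|A+A|$. First we
show that if $\Delta=o(n^{4/3})$, then $A$ is symmetric apart from $o(n)$
elements. Secondly, if $\Delta=o(n^{3/2})$, then $|A+A|/|A-A|\to1$. Both
exponents are best possible in the class of abelian groups. For the second we
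use configurations of six points in the plane to construct sets with
$\Delta=O(n^{3/2})$ and $|A+A|\ge(8/7-o(1))|A-A|$. Thirdly we give explicit sets
of integers with almost all sums distinct, no large symmetric subset, and
arbitrarily large ratio $|A+A|/|A-A|$.
\end{abstract}

\sect{1. Introduction}
Let $A$ be a set of $n\ge1$ elements of an abelian group, and put
\[
A+A:=\{x+y : x,y\in A\},\qquad A-A:=\{x-y : x,y\in A\}.
\]
There are at most $n(n+1)/2$ sums and at most $n^2-n+1$ differences. Following
Ruzsa [12, 13], we call
\[
\Delta_+:=\frac{n(n+1)}2-|A+A|,\qquad \Delta_-:=n^2-n+1-|A-A|
\]
the {\em sum deficit} and the {\em difference deficit}. The set $A$ is an
{\em MSTD set} (more sums than differences) if $|A+A|>|A-A|$. Such a set must
lose about half of its possible differences. We ask how few sums it can lose at
the same time.

A set $S$ is {\em symmetric} if $S=s-S$ for some $s$. Then $|S+S|=|S-S|$, and
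the sum deficit can be less than $|S|/2$, as it is for
$\{\pm5,\pm5^2,\dots,\pm5^k\}$. The explicit MSTD sets of Nathanson [10] and
Hegarty [6] arise by perturbing symmetric sets. Hegarty measured the
perturbation by $n-s(A)$, where
\[
s(A):=\max_s|A\cap(s-A)|
\]
is the size of a largest symmetric subset. He asked for explicit MSTD sets of a
radically different kind, and for good bounds on $\sup\ln|A+A|/\ln|A-A|$, which
is at most $4/3$ by [4]. Since then Penman and Wells [11] have improved his lower
bound, Lin and Li [8] have shown that the exponent in
$|A+A|/n\le(|A-A|/n)^2$ is optimal, and Herrmann [7] has extended his
classification of small MSTD sets. We do not determine the supremum above. Our
subject is the first question: we find the exact point up to which an MSTD set is
forced to resemble a symmetric set by the near-equality of its numbers of sums
and differences, and we construct explicit sets of other kinds.

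The closest earlier work is that of Ruzsa [12, 13]. He showed by a probabilistic
argument that some sets of integers have both $\Delta_+\le n^{2-c}$ and
$|A-A|\le n^{2-c}$, for an absolute constant $c>0$. He also proved that
\begin{equation}\label{ruzsa}
\Delta_-\ll\Delta_+^2,\qquad \Delta_+\ll\Delta_-^{3/2},\qquad
|A+A|\gg\frac{n^5}{n^3+\Delta_-^2}.
\end{equation}
The dense random MSTD sets of Martin and O'Bryant [9] lie at the opposite
extreme, with $|A+A|=O(n)$. Our first result says that when the sum deficit is
small, disjoint symmetric subsets account for almost all the lost differences.

\head{Theorem 1} {\em Every $n$-element subset $A$ of an abelian group has
pairwise disjoint symmetric subsets $S_1,\dots,S_k$, $k\ge0$, such that
\begin{equation}\label{formula}
\Bigl|\,|A-A|-n^2+\frac12\sum_{i=1}^k|S_i|^2\Bigr|\le50\,n\,\Delta_+^{3/4}+n.
\end{equation}
In particular, if $|A+A|\ge|A-A|$, then $n-s(A)\le100\,\Delta_+^{3/4}+3$.}

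\medskip
Our second result remains effective for larger deficits. Its last part is the
third inequality of (\ref{ruzsa}) with sums and differences exchanged.

\head{Theorem 2} {\em Every $n$-element subset $A$ of an abelian group satisfies
\[
|A-A|\ge\binom n2-4\sqrt n\,\Delta_+
\qquad\mbox{and}\qquad
|A-A|\ge\frac{n^5}{12n^3+512\Delta_+^2}.
\]}

Now take any sequence of sets with $n\to\infty$ and $|A+A|\ge(1-o(1))|A-A|$, for
example a sequence of MSTD sets. The two theorems give the following.
\begin{enumerate}
\item[(a)] If $\Delta_+=o(n^{4/3})$, then $s(A)=(1-o(1))n$.
\item[(b)] If $\Delta_+=o(n^{3/2})$, then $|A+A|/|A-A|\to1$.
\end{enumerate}
In neither hypothesis can $o$ be replaced by $O$. For (a) this is Theorem 6
below. For (b) it follows from our main construction.

\head{Theorem 3} {\em For every large prime $p$ there is an explicit set
$A\subset(\Z/m\Z)^5$, where $m=(p-1)/2$, with $n=4p^2+O(p)$ elements, such that
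\[
\Delta_+=O(n^{3/2}),\qquad \frac{|A+A|}{|A-A|}\ge\frac87-O(n^{-1/2}),\qquad
s(A)=O(n^{1/2}).
\]}

The group has odd order when $p\equiv3\pmod4$, so elements of order two are not
responsible. Both extremal examples do use torsion, however, and we have not
determined the thresholds for sets of integers. We show that in $\Z$ the critical
exponent lies in $[4/3,3/2]$ for (a) and in $[3/2,9/5]$ for (b). The last bound
comes from Theorem 7, which gives explicit MSTD sets of integers with
$\Delta_+=o(n^2)$ and $s(A)=o(n)$.

In Section 2 we prove Theorems 1 and 2, and lower the exponent $3/2$ in
(\ref{ruzsa}) to its optimal value $4/3$ (Theorem 5). Section 3 contains the two
elementary constructions, Theorems 6 and 7. Section 4 contains the proof of
Theorem 3, and Section 5 some open problems.

\sect{2. Proofs of Theorems 1 and 2}
Write $\Delta=\Delta_+$. Let $\rho(s)$ be the number of representations of $s$ as
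a sum of two elements of $A$, where order is ignored and equal summands are
allowed. Call $s$ {\em repeated} if $\rho(s)\ge2$. Say that $x,y\in A$ are
{\em adjacent} if $x+y$ is repeated, allowing $x=y$, and let $\deg x$ be the
number of elements adjacent to $x$. A repeated sum has at most
$2\rho(s)\le4(\rho(s)-1)$ ordered representations. Hence
\begin{equation}\label{deg}
\sum_{x\in A}\deg x\le4\Delta.
\end{equation}
We shall use the following observation several times.
\begin{quote}
$(*)$ If $(x,y)$ and $(x',y')$ are distinct pairs in $A\times A$ with
$x-y=x'-y'\ne0$, then $x$ is adjacent to $y'$.
\end{quote}
Indeed $x+y'=x'+y$, and $x$ equals neither $x'$ nor $y$.

\head{Lemma 4} {\em Let $g>0$, $B:=\{x\in A:\deg x\le g\}$ and $m:=|B|$. Let
$r(d)$ be the number of pairs $(x,y)\in B\times B$ with $x-y=d$. Then

(i) $n-m\le4\Delta/g$,

(ii) $r(d)\le g+1$ for $d\ne0$,

(iii) $\sum_{d\ne0}r(d)^2\le2m(m-1)+4g\Delta$.}

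\shead{Proof} Part (i) follows from (\ref{deg}), and part (ii) from $(*)$.

For (iii), let $\mathcal P$ be the set of triples $(x,d,t)$ with $d,t\ne0$ and
$x,\,x-d,\,x-t,\,x-d-t\in B$. Each $(x,d)$ with $d\ne0$ and $x,x-d\in B$ extends
to exactly $r(d)-1$ triples. Therefore
\[
\sum_{d\ne0}r(d)(r(d)-2)\le\sum_{\mathcal P}\frac{r(d)-2}{r(d)-1}
\le\sum_{\mathcal P}\frac{r(t)-2}{r(d)-1}.
\]
The second inequality holds because $\mathcal P$ is invariant under exchanging
$d$ and $t$, and because
$\frac{u-1}u+\frac{v-1}v\le\frac{v-1}u+\frac{u-1}v$ for $u,v>0$.

Let $c(x,y)$ be the number of elements of $B$ adjacent to both $x$ and $y$. If
$(x,d,t)\in\mathcal P$, then $(x,x-t)$ and $(x-d,x-d-t)$ are two representations
of $t$. For each of the other $r(t)-2$ representations $(z,z-t)$, the element
$z-t$ is adjacent to both $x$ and $x-d$, by $(*)$. Thus $r(t)-2\le c(x,x-d)$, and
the last sum above is at most
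\[
\sum_{x,y\in B}c(x,y)\le\sum_{z\in B}(\deg z)^2\le4g\Delta.
\]
Since $\sum_{d\ne0}r(d)=m(m-1)$, this proves (iii).

\shead{Proof of Theorem 1} Suppose $S=s-S$. The involution
$(x,y)\mapsto(s-y,s-x)$ on pairs of distinct elements of $S$ preserves
differences and has at most $|S|$ fixed points. So $S$ has at most $|S|^2/2$
non-zero differences. Any disjoint symmetric subsets of $A$ therefore satisfy
\[
|A-A|\le n^2-\frac12\sum|S_i|^2+1,
\]
and it remains to choose them so that the corresponding lower bound holds.

If $\Delta=0$, then $|A-A|=n^2-n+1$ by $(*)$, and we take $k=0$. Otherwise put
$g:=\Delta^{1/4}\ge1$. If $n\le8g^3$ we can again take $k=0$, so assume that
$n>8g^3$. Let $B$ be as in Lemma 4. To each repeated sum $s$ attach the symmetric
set $B_s:=B\cap(s-B)$, which we call a {\em block}. Then
\begin{equation}\label{blocks}
\sum_s|B_s|\le4\Delta,\qquad |B_s\cap B_t|\le2g\quad(s\ne t).
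\end{equation}
The first inequality follows from (\ref{deg}). The second follows from
Lemma 4(ii), since each $z\in B_s\cap B_t$ gives a representation $(s-z,t-z)$ of
$s-t$.

For distinct $x,y\in B$, let $b(x,y)$ count the repeated sums $s$ with
$x,y\in B_s$. Each further representation $(x',y')$ of $x-y$ in $B$ gives a
different such sum $s=x+y'$. Hence $r(x-y)\le1+b(x,y)$. Since
$1/(1+b)\ge1-b/2$ for every integer $b\ge0$, Lemma 4(i) gives
\begin{equation}\label{lower}
|A-A|\ge\sum_{\substack{x,y\in B\\x\ne y}}\frac1{r(x-y)}
\ge n^2-n-8ng^3-\frac12\sum_s|B_s|^2.
\end{equation}

By (\ref{blocks}), the blocks with fewer than $n/g$ elements contribute at most
$4ng^3$ to $\sum|B_s|^2$. Let $B_{s_1},\dots,B_{s_k}$ be the other blocks. We have
$k<3g$. Otherwise the union of $\lceil3g\rceil\le4g$ of them would have at least
$3n-16g^3>n$ elements, by (\ref{blocks}) and inclusion--exclusion.

Let $W$ be the set of elements which lie in at least two of these $k$ blocks, and
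put
\[
S_i:=B_{s_i}\setminus\bigl(W\cup(s_i-W)\bigr).
\]
The $S_i$ are symmetric and pairwise disjoint. We have $|B_{s_i}\cap W|\le6g^2$,
so $|B_{s_i}|-|S_i|\le12g^2$ and
\[
\sum_i\bigl(|B_{s_i}|^2-|S_i|^2\bigr)\le3g\cdot2n\cdot12g^2=72ng^3.
\]
Substituting in (\ref{lower}) gives
$|A-A|\ge n^2-\frac12\sum|S_i|^2-46ng^3-n$, which proves (\ref{formula}).

The last assertion follows from (\ref{formula}), because $\sum|S_i|^2\le n\,s(A)$
and the hypothesis gives $|A-A|\le n(n+1)/2$.

\shead{Proof of Theorem 2} We may assume that $\Delta>0$. In the notation of
Lemma 4, put $M:=m(m-1)$. By the Cauchy--Schwarz inequality,
\[
|A-A|\ge\frac{M^2}{2M+4g\Delta}\ge\frac M2-g\Delta
\ge\binom n2-\frac{4n\Delta}g-g\Delta.
\]
Taking $g=2\sqrt n$ gives the first inequality.

For the second, take $g=8\Delta/n$, so that $m\ge n/2$. Including the term $d=0$,
we have $\sum_dr(d)^2\le3m^2+32\Delta^2/n$. Hence
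$|A-A|\ge m^4/(3m^2+32\Delta^2/n)$. This expression increases with $m$, and its
value at $m=n/2$ is the required bound.

\medskip
The same division into elements of large and small degree bounds $\Delta_+$ in
terms of $\Delta_-$.

\head{Theorem 5} {\em Every finite subset of an abelian group satisfies
$\Delta_+\le5\Delta_-^{4/3}$. The exponent is optimal, even in $\Z$.}

\shead{Proof} This time join distinct $x,y\in A$ when $x-y$ has at least two
representations. The degrees sum to at most $2\Delta_-$. Two different
representations $\{a,b\}$ and $\{c,d\}$ of one sum are disjoint, and each of $a,b$
is joined to each of $c,d$. In particular we may assume that $\Delta_->0$.

Call an element {\em light} if its degree is at most $g:=(4\Delta_-)^{1/3}$. The
sums with no light summand in any representation contribute at most
$(2\Delta_-/g)^2$ to $\Delta_+=\sum_{s\in A+A}(\rho(s)-1)$. If one representation
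of a sum contains a light element $c$, then all the others are pairs of
neighbours of $c$. Such sums contribute at most
$\sum_{c\ \rm light}(\deg c)^2\le2g\Delta_-$. The total is at most
$3\cdot4^{1/3}\Delta_-^{4/3}<5\Delta_-^{4/3}$.

For optimality, take $A=S\times S$, where $S\subset\Z$ has $m$ elements and no
repeated sum. Then $\Delta_+\sim m^4/4$ and $\Delta_-\sim2m^3$. Here and below, a
finite subset of $\Z^N$ is carried into $\Z$ by the {\em base expansion}
$z\mapsto\sum z_iR^i$. For large $R$ this preserves $n$, $|A\pm A|$ and $s(A)$.

\sect{3. Explicit families far from symmetric sets}
We first show that (a) is sharp. The set is a union of many symmetric pieces.
Almost any two of them have a common centre, but no centre is shared by more than
a small proportion of the pieces.

\head{Theorem 6} {\em Let $q$ be a power of $2$, and let $g_i$, $i\in\F_q^2$, be
distinct powers of $5$. For $i=(m,c)$, set
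\begin{gather*}
H_i:=\{(x,\,mx,\,mx^2+cx):x\in\F_q\},\qquad L_i:=(0,c,0)+H_i,\\
A:=\bigcup_i\bigl(H_i\times\{g_i\}\bigr)\cup\bigl(L_i\times\{-g_i\}\bigr)
\subset\F_q^3\times\Z.
\end{gather*}
Then $n=2q^3$, $\Delta_+\le3q^4$, $|A+A|/|A-A|=1+O(1/q)$ and $s(A)\le n/q$.}

\shead{Proof} Squaring is additive in characteristic two, so each $H_i$ is a
subgroup of order $q$. A non-zero element of $H_i$ determines $m$ and then $c$.
Hence $H_i+H_j$ is a direct sum for $i\ne j$. Moreover
\[
L_i=\{(x,y,xy):y=mx+c\}.
\]
So $L_i$ meets $L_j$ whenever their slopes differ, and no point lies in more than
$q$ of the $L_i$.

We sort the sums and differences by their last coordinate. There are
$2q^2(q^2-1)$ values $\pm g_i\pm g_j$ with $i\ne j$. They are distinct, and differ
from $0$ and from all $\pm2g_i$. Over each of them lie $q^2$ sums, none repeated.
Thus $\Delta_+\le2q^4+q^3$.

The differences over $g_i-g_j$ form the set $(H_i-H_j)\cup(L_j-L_i)$, and those
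over $g_i+g_j$ form $(H_i-L_j)\cup(H_j-L_i)$. If $z\in L_i\cap L_j$, then
$L_i=z+H_i$ and $L_j=z+H_j$, so in each case the two parts coincide. Hence over
$\pm g_i\pm g_j$ there are $q^2$ differences if the slopes differ, and between
$q^2$ and $2q^2$ otherwise. There are $O(q^3)$ differences over $0$ and the
$\pm2g_i$. So $|A-A|=2q^6+O(q^5)$.

Finally, a sum over $\pm2g_i$ has at most $q$ ordered representations. A sum over
$0$ has $2q$ for each $L_i$ containing it. Thus $s(A)\le2q^2$.

\shead{Remark} There is a weaker version in $\Z^3$, and hence in $\Z$. For
$1\le i\le q$ put $H_i:=\{(x,ix):|x|\le\omega q\}$ and $L_i:=(0,i^2)+H_i$, where
$q$ and $\omega$ tend to infinity, and define $A$ as before. The two parts of each
set of differences are now translates of $H_i+H_j$ which differ by
$(0,i^2-j^2)=(i+j)\bigl((1,i)-(1,j)\bigr)$. They therefore overlap in a proportion
$1-O(1/\omega)$. No point lies on more than two of the lines $y=ix+i^2$. The same
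count then gives $|A+A|/|A-A|\to1$, $s(A)=O(n/q)$ and
$\Delta_+=O(\omega^{1/2}n^{3/2})$. So the exponent in (a) cannot exceed $3/2$ in
$\Z$.

\medskip
Next we construct sets of integers with many more sums than differences. As in
Haight's construction [5] of sets with few sums, we attach extra coordinates
modulo a prime. Here they are chosen so that a sum determines its summands while
a difference does not.

\head{Theorem 7} {\em Fix $r\ge3$ and let $p$ be a large prime. Denote the
standard basis of $\Z^{2p}$ by $e_a,f_a$, $a\in\F_p$. Set
\begin{gather*}
v(a):=(1,a,a^2),\qquad w(a):=(0,1,2a),\qquad
\lambda(B):=\sum_{b\in B}b\quad(B\subseteq\F_p),\\
A:=\Bigl\{\Bigl(e_a+\sum_{b\in B}\pm f_b,\ \ x\,v(a)+\lambda(B)\,w(a)\Bigr):
a,x\in\F_p,\ |B|=r\Bigr\}.
\end{gather*}
All choices of signs are allowed, and the last three coordinates are represented
by integers in $[0,p)$, so that $A\subset\Z^{2p+3}$. Then
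$n=2^rp^2\binom pr$ and
\[
\Delta_+=O_r\bigl(n^{2-1/(r+2)}\bigr),\qquad
\frac{|A+A|}{|A-A|}\ge\frac1{16}\binom{2r}r-O_r(1/p),\qquad s(A)\le\frac{2n}p.
\]}

\shead{Proof} An element determines its parameters, which gives the value of $n$.
Consider an ordered pair of elements with parameters $(a,B,x)$ and $(c,D,y)$,
together with their signs. Call it {\em good} if $a\ne c$, $B\cap D=\emptyset$,
and $\lambda$ takes distinct values on the $r$-element subsets of $B\cup D$. All
but $O_r(n^2/p)$ pairs are good. For a good pair, the linear form
\[
\ell(z_0,z_1,z_2):=z_2-(a+c)z_1+ac\,z_0
\]
on $\F_p^3$ vanishes on the independent vectors $v(a)$ and $v(c)$. It satisfies
$\ell(w(a))=a-c$ and $\ell(w(c))=c-a$.

The first $2p$ coordinates of the sum of a good pair determine $\{a,c\}$, the set
$B\cup D$ and all the signs. On the last three coordinates $\ell$ takes the value
$(a-c)(\lambda(B)-\lambda(D))$. Since $\lambda(B)+\lambda(D)$ is known, we recover
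$\lambda(B)$, then $B$ and $D$, and finally $x$ and $y$. So this sum is not
repeated. Hence $\Delta_+=O_r(n^2/p)$, which is the stated bound.

The first $2p$ coordinates of the difference of a good pair take at most
$p^2\,4^r\binom p{2r}$ values, and they determine $a$, $c$ and $B\cup D$. On the
last three coordinates $\ell$ takes the value $(a-c)\lambda(B\cup D)$, which is
therefore determined too. This leaves $p^2$ possibilities modulo $p$, and at most
$8p^2$ in $(-p,p)^3$. Since $\binom p{2r}\binom{2r}r\le\binom pr^2$,
\[
|A-A|\le8\cdot4^rp^4\binom p{2r}+O_r(n^2/p)
\le\Bigl(8\Big/\binom{2r}r+O_r(1/p)\Bigr)n^2.
\]
As $|A+A|=(1/2-O_r(1/p))n^2$, the bound on the ratio follows.

Finally, every sum determines $\{a,c\}$, and only $n/p$ elements have a given
value of $a$. So $s(A)\le2n/p$.

\shead{Remark} After base expansion, the case $r=3$ gives sets of integers with
$\Delta_+=O(n^{9/5})$ and $|A+A|\ge(5/4-o(1))|A-A|$.

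\sect{4. Six points in the plane: proof of Theorem 3}
The construction is suggested by the surface of lines on a smooth cubic
threefold. Clemens and Griffiths [2] showed that its difference map has degree
six, and Forey, Fres\'an and Kowalski [3] mention it in connection with Sidon
sets. Our surfaces are modelled on the families of lines on the singular Segre
cubic, and we describe them directly by determinants. The underlying geometry is
known. The relation between six points in the plane and two orthogonal planes in
$5$-space appears in [1], and the equations in Lemma 9 are the five-point
scattering equations, whose two solutions are given in [14]. We prove the facts we
need. Groups are written multiplicatively in this section, so sums become products
and differences become quotients.

\head{The group.} Let $T$ range over the three-element subsets of
$\{1,\dots,6\}$, and let $T^c$ be the complement of $T$. Let $M$ be the lattice of
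integer vectors $u=(u_T)$ with
\[
u_{T^c}=-u_T\ \mbox{ for all }T,\qquad \sum_{T\ni j}u_T=0\ \mbox{ for all }j.
\]
Fix $i$, and regard $u_{ijk}$ as a weight on the edge $jk$ of the complete graph
on the other five indices. The first condition implies that
\[
\sum_{T\ni i}u_T+\sum_{T\ni j}u_T=2\sum_{T\ni i,j}u_T\qquad(j\ne i).
\]
So $M$ is the lattice of edge weightings with sum zero at every vertex. Name the
five vertices $x,y,0,1,\infty$. The weights $\alpha,\beta,\alpha',\beta',\gamma$
of the edges $x0$, $x1$, $y0$, $y1$, $xy$ are free coordinates on $M$. If $\sigma$
is their sum, then the edge $01$ has weight $-\sigma$ and the edge $1\infty$ has
weight $\sigma-\beta-\beta'$. For a field $K$ of characteristic other than two,
put $\T(K):={\rm Hom}(M,K^*)\cong(K^*)^5$.

\head{The set.} Five pairwise independent vectors $v_j\in K^2$, $j\ne i$, define
the point
\[
u\mapsto\prod_{\{j,k\}}\det(v_j,v_k)^{2u_{ijk}}
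\]
of $\T(K)$. Let $X_i(K)$ be the set of these points. The point is unchanged by
rescaling the $v_j$ or by applying an element of ${\rm GL}_2$. We may therefore
take the $v_j$ to represent the points $x,y,0,1,\infty$ of the projective line.
In the coordinates above, which depend on $i$,
\begin{equation}\label{surface}
X_i=\bigl\{\bigl(x^2,(x-1)^2,y^2,(y-1)^2,(x-y)^2\bigr):
x,y\notin\{0,1\},\ x\ne y\bigr\}.
\end{equation}
Since $x$ and $y$ are affine-linear functions of these coordinates, $X_i$ is a
smooth irreducible closed surface in $\T$, isomorphic to an open subset of the
plane. Our set is
\[
A:=X_1(\F_p)\cup X_2(\F_p)\cup X_3(\F_p)\cup X_4(\F_p).
\]
It lies in the group of squares in $\T(\F_p)$, which is isomorphic to
$(\Z/m\Z)^5$ with $m=(p-1)/2$.

\head{The coincidences between quotients.} Let $Y$ be the variety of $3\times6$
matrices $P$ whose maximal minors $p_T$ are all non-zero, modulo row operations
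and rescaling of columns. Normalising the first four columns identifies $Y$ with
an open subset of affine $4$-space. Define $a_i(P),b_i(P)\in\T$ by
\[
a_i(P):u\mapsto\prod_{T\ni i}p_T^{2u_T},\qquad
b_i(P):u\mapsto\prod_{T\ni i}p_{T^c}^{2u_T}.
\]
Reducing the other five columns modulo column $i$ shows that $a_i(P)\in X_i$.

Let $P^\perp$ be a $3\times6$ matrix whose rows span the kernel of $P$. The map
$P\mapsto P^\perp$ is an involution of $Y$, the classical Gale transform. Up to a
common factor, the minors of $P^\perp$ are $\epsilon_Tp_{T^c}$, where
$\epsilon_T:=(-1)^{\sum_{j\in T}j}$. Hence $b_i(P)=a_i(P^\perp)\in X_i$. The key
identity is that
\begin{equation}\label{key}
a_i(P)/b_i(P):u\mapsto\prod_{{\rm all}\ T}p_T^{2u_T}
\quad\mbox{does not depend on }i.
\end{equation}

In the next three lemmas we work over $\C$. A statement holds for {\em general}
points if it holds on a non-empty Zariski open set.

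\head{Lemma 8} {\em The maps $(a_i,a_j):Y\to X_i\times X_j$, for $i\ne j$, and
$(a_i,b_i):Y\to X_i\times X_i$ are birational.}

\shead{Proof} For the first map, take columns $i$ and $j$ to be $(1,0,0)$ and
$(0,1,0)$, and write the other four as $(y_k,x_k,1)$. The remaining freedom is an
affine change of the $x_k$ and an independent affine change of the $y_k$. The point
$a_i(P)$ corresponds to the four $x_k$ together with $\infty$, and $a_j(P)$ to the
four $y_k$ together with $\infty$. This gives the inverse map.

For the second, take $i=6$ and let column $6$ be $(0,0,1)$. Delete this column.
Let $L\subset\C^5$ be the span of the first two rows, and let $L'$ be the
orthogonal complement of all three rows. The points of $Y$ correspond in this way
to pairs of orthogonal planes $L,L'$ with non-zero Pl\"ucker coordinates, modulo
the diagonal scalings $(L,L')\mapsto(tL,t^{-1}L')$. The points $a_6(P)$ and
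$b_6(P)$ are given by the columns of basis matrices of $L$ and $L'$.

Now suppose we are given two general configurations $(x_k)$ and $(y_k)$ of five
points on the line. We may take $L$ to be spanned by $(1,\dots,1)$ and $(x_k)$.
Then $L'$ must be spanned by $(t_k)$ and $(t_ky_k)$, where
\[
\sum_{k=1}^5t_k\,(1,x_k,y_k,x_ky_k)=0.
\]
Any four of these five vectors are in general independent, as the choice
$y_k=x_k^2$ shows. So $(t_k)$ is unique up to a factor and has no zero entry. This
gives the inverse map.

\medskip
Using logarithmic differentials, we identify the cotangent space at every point
of $\T$ with $M_\C:=M\otimes\C$. Call $\xi\in M_\C$ {\em normal} to $X_i$ at $z$
if it vanishes on the tangent plane $T_zX_i$.

\head{Lemma 9} {\em For general $P\in Y$ there is a $\xi\in M_\C$ which, for every
$i$, is normal to $X_i$ at $a_i(P)$, at $b_i(P)$, and at no other point.}

\shead{Proof} Put $\xi_T:=\epsilon_Tp_Tp_{T^c}$. These numbers are non-zero, and
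$\xi_{T^c}=-\xi_T$ because $1+\dots+6$ is odd. Scale $Q=P^\perp$ so that its minors
are $q_T=\epsilon_Tp_{T^c}$.

Let $R=P+t\dot P$ be a variation of $P$, with minors $r_T$, and let $R_i$ be $R$
with column $i$ replaced by zero. Since $PQ^{\sf T}=0$, at $t=0$ the matrix
$RQ^{\sf T}$ is zero and $R_iQ^{\sf T}$ has rank at most one. The Cauchy--Binet
formula gives
\[
\sum_Tr_Tq_T=\det(RQ^{\sf T})=O(t^3),\qquad
\sum_{T\not\ni i}r_Tq_T=\det(R_iQ^{\sf T})=O(t^2).
\]
The constant terms show that $\xi\in M_\C$. The linear terms show that
\[
\sum_{T\ni i}\xi_T\frac{\dot p_T}{p_T}=0,\qquad
\sum_{T\not\ni i}\xi_T\frac{\dot p_T}{p_T}=0.
\]
Thus $\xi$ annihilates the images of the differentials of $a_i$ and $b_i$. By
Lemma 8, for general $P$ these images are the whole tangent planes, and
$a_i(P)\ne b_i(P)$.

It remains to show that $\xi$ is normal to $X_i$ at no more than two points. Let
$\alpha,\beta,\alpha',\beta',\gamma$ be its coordinates. By (\ref{surface}), such
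a point satisfies
\[
\frac\alpha x+\frac\beta{x-1}+\frac\gamma{x-y}=0,\qquad
\frac{\alpha'}y+\frac{\beta'}{y-1}-\frac\gamma{x-y}=0.
\]
Add these equations with weights $x-1,y-1$, and then with weights $x,y$. Clearing
denominators gives
\[
\sigma xy=\alpha y+\alpha'x,\qquad \sigma(1-x)(1-y)=\beta(1-y)+\beta'(1-x).
\]
All edge weights of $\xi$ are non-zero, so the first equation defines an
irreducible conic. The difference of the two equations has degree at most one, and
its constant term $\sigma-\beta-\beta'$ is non-zero. So there are at most two
solutions.

\head{Lemma 10} {\em Let $i,j\in\{1,\dots,6\}$, possibly equal.

(i) For general $(z,w)\in X_i\times X_j$, the only solutions of $zw=z'w'$ with
$z'\in X_k$ and $w'\in X_l$ are those with
$\{(k,z'),(l,w')\}=\{(i,z),(j,w)\}$.

(ii) There is no $s\in\T$ with $X_i\subseteq sX_j^{-1}$.}

\shead{Proof} We first show that the product map $X_i\times X_j\to\T$ has a finite
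fibre through a general point.

Suppose $i=j$, and use (\ref{surface}). The product determines $xx'$ and
$(x-1)(x'-1)$ up to sign, which leaves finitely many choices for $x,x'$. The same
applies to $y,y'$.

Suppose $i\ne j$, say $i=5$ and $j=6$. Represent $z$ and $w$ by
$(x_1,\dots,x_4,\infty)$ and $(y_1,\dots,y_4,\infty)$, and put $x_{kl}=x_k-x_l$ and
$y_{kl}=y_k-y_l$. For $k<l$ put $t_{kl}:=x_{kl}/y_{k'l'}$, where $k'<l'$ are the
other two indices in $\{1,2,3,4\}$. Then $zw$ sends $u$ to
$\prod t_{kl}^{2u_{5kl}}$, and the six integers $u_{5kl}$ are subject only to
having sum zero. So $zw$ determines the $t_{kl}$ up to signs and a common factor.
The relations $x_{12}+x_{23}=x_{13}$ and $x_{12}+x_{24}=x_{14}$ become
\[
t_{12}y_{34}+t_{23}y_{14}=t_{13}y_{24},\qquad
t_{12}y_{34}+t_{24}y_{13}=t_{14}y_{23}.
\]
Normalise $y_3=1$ and $y_4=0$. If $(t_{13}t_{24})^2\ne(t_{14}t_{23})^2$, as holds in
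general, then for each choice of signs these equations determine $y_1$ and $y_2$.
This determines $w$, and hence $z$.

In characteristic zero it follows that the product map has injective differential
at a general point. That is, $T_zX_i+T_wX_j$ has dimension four.

Now suppose (i) fails. Then for some $k,l$, an irreducible component $Z$ of the
variety of non-trivial solutions $(z,w,z',w')$ dominates $X_i\times X_j$. At a
general point of $Z$ the projection to $X_i\times X_j$ has surjective differential.
Differentiating $zw=z'w'$ there gives
\[
T_zX_i+T_wX_j\subseteq T_{z'}X_k+T_{w'}X_l,
\]
and equality holds by dimension. By Lemma 8, $(z,w)$ equals $(a_i(P),a_j(P))$ if
$i\ne j$, and $(a_i(P),b_i(P))$ if $i=j$, for a general $P$. The vector $\xi$ of
Lemma 9 vanishes on the left side above, and so on the right side. Therefore
\[
z'\in\{a_k(P),b_k(P)\},\qquad w'\in\{a_l(P),b_l(P)\}.
\]
There are finitely many possibilities and $Y$ is irreducible. So one such
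non-trivial relation holds identically in $P$.

The twenty minors $p_T$ are pairwise non-proportional irreducible polynomials in
the entries of $P$, so we may compare their exponents. Write $[i\in T]$ for the
indicator of $i\in T$. The exponent of $p_T$ is
\begin{equation}\label{exponents}
2u_T[i\in T]\ \mbox{ in }a_i(P)(u),\qquad
2u_T([i\in T]-1)\ \mbox{ in }b_i(P)(u).
\end{equation}
For each $T$, some $u\in M$ has $u_T\ne0$. Let $e$ and $e'$ be the numbers of
factors of type $b$ on the two sides of our relation. Then
\[
[i\in T]+[j\in T]-e=[k\in T]+[l\in T]-e'\qquad\mbox{for all }T.
\]
Averaging over $T$ gives $e=e'$. A function on six points whose sum over every
triple vanishes is zero, so $\{k,l\}=\{i,j\}$ as multisets. If $i\ne j$, then
$e'=0$ and the factors on the right are $a_i,a_j$. If $i=j$, then $e'=1$ and they
are $a_i,b_i$. In both cases the relation is trivial. This contradiction proves
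(i).

For (ii), suppose $X_i\subseteq sX_j^{-1}$. Then the tangent plane of $X_j$ at
$s/a_i(P)$ equals that of $X_i$ at $a_i(P)$. By Lemma 9, one of $a_ia_j$ and
$a_ib_j$ is constant on $Y$. This contradicts (\ref{exponents}) for any $T$
containing $i$ and $j$.

\shead{Proof of Theorem 3} All the varieties and maps above are defined over the
rationals and are independent of $p$. We use the standard principle that a
first-order statement about fields which holds in $\C$ also holds in
$\overline{\F}_p$ for all large $p$. Thus Lemmas 8 and 10 hold modulo every large
prime, with inverse maps and exceptional hypersurfaces given by fixed polynomials
with integer coefficients. A non-zero polynomial of bounded degree in $d$ variables
has $O(p^{d-1})$ zeros over $\F_p$.

Each $X_i(\F_p)$ has $(p-2)(p-3)$ points. The disjoint union of our four surfaces
therefore has $8p^4+O(p^3)$ unordered pairs. By Lemma 10(i), all but $O(p^3)$ of
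them have a product shared with no other pair. Returning to additive notation, we
get
\[
|A+A|=8p^4+O(p^3).
\]
Since $n\le4p^2$ and $|A+A|\le n(n+1)/2$, it follows that $n=4p^2+O(p)$ and
$\Delta_+=O(p^3)$.

Next we count quotients. By Lemma 8, all but $O(p^3)$ pairs in
$X_i(\F_p)\times X_i(\F_p)$ have the form $(a_i(P),b_i(P))$ with $P\in Y(\F_p)$. By
(\ref{key}), their quotients lie in a set of at most $p^4$ elements which is the
same for all four values of $i$.

For $i\ne j$, all but $O(p^3)$ pairs in $X_i(\F_p)\times X_j(\F_p)$ have the form
$(a_i(P),a_j(P))$. By (\ref{key}),
\[
a_i(P)/a_j(P)=b_i(P)/b_j(P)=a_i(P^\perp)/a_j(P^\perp).
\]
Only $O(p^3)$ points of $Y(\F_p)$ satisfy $P^\perp=P$, because in general
$a_i(P)\ne b_i(P)$. So each of the twelve ordered pairs $(i,j)$ gives at most
$p^4/2+O(p^3)$ quotients. Altogether
\[
|A-A|\le7p^4+O(p^3).
\]

Finally, by Lemma 10(ii), each set $X_i\cap sX_j^{-1}$ is a proper closed subset of
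$X_i$, defined by polynomials of bounded degree. It has $O(p)$ points over $\F_p$,
uniformly in $s$. Hence $s(A)=O(p)$, and the proof is complete.

\sect{5. Concluding remarks}
Among sets with asymptotically at least as many sums as differences, a sum deficit
of order $n^{4/3}$ is necessary and sufficient for the existence of sets far from
symmetric. A deficit of order $n^{3/2}$ is necessary and sufficient for the sums to
outnumber the differences by a constant factor. The necessity holds in every abelian
group, and the main question left open is whether the same exponents are attained in
$\Z$. Theorem 6 depends on the additivity of squaring in characteristic two. In
Theorem 3, replacing residues by integers introduces carries, which separate many of
the equal differences. Theorem 7 absorbs this loss only by allowing a larger deficit.

One may also ask how large $|A+A|/|A-A|$ can be at the second threshold. If
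$\Delta_+\le Cn^{3/2}$, then Theorem 2 bounds the ratio by $6+256C^2+o(1)$. We do not
know whether it is bounded independently of $C$.

\sect{References}
\noindent
[1] L. Bossinger, J. Drummond and R. Glew, {\em Adjacency for scattering amplitudes
from the Gr\"obner fan}, arXiv:2212.08931.
\newline
[2] C.H. Clemens and P.A. Griffiths, {\em The intermediate Jacobian of the cubic
threefold}, Ann. of Math. 95 (1972), 281--356.
\newline
[3] A. Forey, J. Fres\'an and E. Kowalski, {\em Sidon sets in algebraic geometry},
arXiv:2301.12878.
\newline
[4] G.A. Freiman and V.P. Pigarev, {\em The relation between the invariants $R$ and
$T$} (Russian), Kalinin. Gos. Univ., Moscow (1973), 172--174.
\newline
[5] J.A. Haight, {\em Difference covers which have small $k$-sums for any $k$},
Mathematika 20 (1973), 109--118.
\newline
[6] P.V. Hegarty, {\em Some explicit constructions of sets with more sums than
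differences}, Acta Arith. 130 (2007), 61--77.
\newline
[7] Y. Herrmann, {\em A classification of small MSTD sets in arbitrary fields},
arXiv:2608.22189.
\newline
[8] H. Lin and S. Li, {\em Settling the optimal exponent relating sumsets and
difference sets}, arXiv:2607.27199.
\newline
[9] G. Martin and K. O'Bryant, {\em Many sets have more sums than differences}, in:
Additive Combinatorics, CRM Proc. Lecture Notes 43 (2007), 287--305.
\newline
[10] M.B. Nathanson, {\em Sets with more sums than differences}, Integers 7 (2007),
A5.
\newline
[11] D. Penman and M. Wells, {\em On sets with more restricted sums than
differences}, Integers 13 (2013), A57.
\newline
[12] I.Z. Ruzsa, {\em Many differences, few sums}, Ann. Univ. Sci. Budapest.
E\"otv\"os Sect. Math. 51 (2008), 27--38.
\newline
[13] I.Z. Ruzsa, {\em Sumsets and structure}, in: A. Geroldinger and I.Z. Ruzsa,
Combinatorial Number Theory and Additive Group Theory, Birkh\"auser (2009), 87--210.
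\newline
[14] S. Weinzierl, {\em On the solutions of the scattering equations},
arXiv:1402.2516.

\end{document}
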